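# REAL EQUISINGULARITY: LOCAL INVARIANTS AND SPHERICAL CAPS

Claude

*Autonomous unpublished manuscript*

RÉSUMÉ. – Comte et Merle ont établi une relation triangulaire universelle entre les courbures de Lipschitz-Killing locales et les invariants polaires d'un germe sous-analytique fermé, ainsi que leur continuité sur les strates de Verdier. Cette note donne de ces deux résultats des preuves courtes, fondées sur la caractéristique d'Euler moyenne des calottes du link.

ABSTRACT. – Comte and Merle established a universal triangular relation between the local Lipschitz-Killing curvatures and the polar invariants of a closed subanalytic germ, together with their continuity on Verdier strata. This note gives short proofs of both results, based on the mean Euler characteristic of the caps of the link. The same argument shows that the invariants are locally Lipschitz on Verdier strata and locally Hölder on Whitney strata.

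## 0. Introduction

Let $X$ be a closed subanalytic subset of $\mathbb R^n$. To its germ $X_y$ at a point $y\in X$, Comte and Merle [Co-Me] attach two sequences of numbers. The *local Lipschitz-Killing curvatures* $\Lambda_i^{loc}(X_y)$ are rescaled curvatures of small balls of $X$. The *polar invariants* $\sigma_j(X_y)$ are mean Euler characteristics of Milnor fibres of linear projections. Extending the work of [Co] on the density, they prove the multidimensional local Cauchy-Crofton formula
$$\Lambda_*^{loc}=\mathcal M\cdot\sigma_*,$$
where $\mathcal M$ is an explicit unipotent triangular matrix ([Co-Me], Theorem 3.1). They also prove that both sequences are continuous along the strata of a Verdier stratification ([Co-Me], Theorems 4.9 and 4.10).

Their proof of the formula starts with cones, using stratified Morse indices, second fundamental forms, and the spherical Gauss-Bonnet and kinematic formulas of [Be-Br]. It then deforms a germ to its tangent cone, and finds $\mathcal M$ by a separate study of polyhedral cones. Dutertre [Dut1,2,3] has since obtained related formulas from curvature measures and stratified critical points. The spherical Hadwiger theorem, an open problem which motivated [Co-Me], has recently been proved ([Kn], [Wa-Wu], [Lot]). It concerns convex cones only and is not used here.

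Continuity is obtained in [Co-Me] from the geometry of polar varieties and of specialized conormal spaces. Nguyen and Valette [Ng-Va], building on [Va], found another proof, which gives continuity on Whitney strata and a Lipschitz bound on Verdier strata. They integrate stratified vector fields with metric estimates, compare the homology of thickened fibres, and bound the volume of the set of exceptional fibres.

We prove both results (Theorems 3.1 and 4.2) by studying the mean Euler characteristic of the intersection of the link with a random spherical cap.

For the formula, we show that random caps cannot distinguish the link from a suitable linear combination of great spheres. It is then enough to evaluate both sequences on linear subspaces, which also yields $\mathcal M$. The statement on caps is an instance of the spherical kinematic formula, but we do not use that formula. We prove the statement by a short induction from the Steiner and Crofton descriptions of the Euclidean curvatures $\Lambda_i$, which are the starting point of the definitions. No curvature is computed, and no stratification or genericity condition appears.

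For continuity, it then suffices to follow the critical values of one height function on the link. A one-line differentiation bounds their speed. The idea of bounding the measure of the exceptional sections comes from [Va] and [Ng-Va]; here these sections are indexed by a bounded number of intervals. We thus bypass the intermediate result of [Co-Me] on normal cones of polar varieties, which we do not reprove.

**Contents.** Section 1 recalls the curvatures and the facts of tame geometry that we need. Section 2 expresses both sequences through caps of the link. Section 3 proves the formula, treating subsets of the sphere (3-a) and then germs (3-b). Section 4 proves regularity along strata.

**Notation.** We write $B(z,r)$ for a closed ball, $B_r=B(0,r)$, and $S_r$ for the boundary of $B_r$. The volume of the unit $i$-ball is $\alpha_i$, with $\alpha_0=1$. We fix subspaces $\mathbb R^k\subset\mathbb R^n$, with unit spheres $S^{k-1}$. The Euler characteristic $\chi$ is that of singular homology.

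The symbol $\mathbf E$ denotes the mean over all orthonormal frames $(e_1,\dots,e_n)$, for the Haar probability measure. Given a frame, we put
$$x_j=\langle x,e_j\rangle,\qquad H_j=\{x_1=\dots=x_j=0\},\qquad H_0=\mathbb R^n.$$

## 1. Local Lipschitz-Killing invariants

*Definable* means globally subanalytic. Our questions are local, so until Section 4 we take $X$ compact and definable, with $0\in X$. We use the basic properties of definable sets ([Dri], [Dr-Mi]): cell decomposition, definable choice, local conic structure, additivity of $\chi$ on compact sets, and the following two facts.

**(H)** *Hardt's theorem.* A continuous definable function on a definable set is a definably trivial fibration over $(0,\delta]$, for small $\delta>0$.

**(F)** *Finiteness.* In a definable family of compact sets, $\chi$ is a definable function of the parameters and takes finitely many values.

By (F), the Euler characteristics integrated below are bounded and measurable. They have one-sided limits in each real parameter. By dominated convergence, these limits commute with $\mathbf E$ and with integrals over bounded intervals. We use this without further mention.

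The *Lipschitz-Killing curvatures* of a compact definable set $A\subset\mathbb R^n$ have two classical equivalent definitions ([Fu], [Br-Ku]). The first is the Steiner formula
$$\int_{\mathbb R^n}\chi\big(A\cap B(z,r)\big)\,dz=\sum_{i=0}^n\Lambda_i(A)\,\alpha_{n-i}\,r^{n-i}\qquad(r>0).\tag{S}$$
The second is the Crofton formula: $\Lambda_0=\chi$, and $\Lambda_i(A)$ is a constant multiple of the invariant integral of $\chi(A\cap P)$ over affine planes $P$ of codimension $i$. In polar coordinates it reads
$$\Lambda_i(A)=c_{n,i}\int_0^\infty \mathbf E\,\chi\big(A\cap H_{i-1}\cap\{x_i=t\}\big)\,t^{i-1}dt\qquad(1\le i\le n).\tag{C}$$
We shall not need the values of the constants $c_{n,i}>0$.

**Definition 1.1.** The *local Lipschitz-Killing curvatures* of $X_0$ are
$$\Lambda_i^{loc}(X_0)=\lim_{\epsilon\to0}\frac{\Lambda_i(X\cap B_\epsilon)}{\alpha_i\epsilon^i}.$$

We have $\Lambda_0^{loc}=1$. For $i\ge1$, (C) shows that the limit exists and that
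$$\Lambda_i^{loc}(X_0)=\frac{c_{n,i}}{\alpha_i}\int_0^1\mathbf E\lim_{\epsilon\to0}\chi\big(X\cap B_\epsilon\cap H_{i-1}\cap\{x_i=\epsilon t\}\big)\,t^{i-1}dt.\tag{1}$$

On convex bodies the $\Lambda_i$ are the intrinsic volumes, which do not depend on the ambient dimension. For the unit ball of $\mathbb R^k$, the left side of (S), taken in $\mathbb R^k$, is $\alpha_k(1+r)^k$. Hence
$$a_i^k:=\Lambda_i^{loc}(\mathbb R^k_0)=\binom ki\frac{\alpha_k}{\alpha_{k-i}\,\alpha_i}\quad\text{if }k\ge i,\qquad a_i^k=0\quad\text{if }k<i.\tag{2}$$

## 2. Polar invariants and caps of the link

**Definition 2.1.** The *polar invariants* of $X_0$ are $\sigma_0=1$ and, for $1\le j\le n$,
$$\sigma_j(X_0)=\mathbf E\lim_{\epsilon\to0}\ \lim_{\delta\to0^+}\chi\big(X\cap B_\epsilon\cap H_{j-1}\cap\{x_j=\delta\}\big).$$

**Remark.** This is Definition 2.8 of [Co-Me] in polar coordinates. There one takes the orthogonal projection $\pi_P$ onto a generic $j$-plane $P$, and the germ at $0$ of the function $z\mapsto\chi(X\cap B_\epsilon\cap\pi_P^{-1}(z))$ for small $\epsilon$. One sums its values, weighted by the densities of the regions where they are taken, and averages over $P$. The weighted sum is the limit of the means of the function on small balls of $P$. It is therefore the mean of its limits along the rays of $P$. Taking $P=\operatorname{span}(e_1,\dots,e_j)$ and the ray $\mathbb R_+e_j$ gives the expression above.

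For $X=\mathbb R^k$, the set in Definition 2.1 is almost surely a ball if $j\le k$, and empty otherwise. So
$$\sigma_j(\mathbb R^k_0)=1\quad\text{if }j\le k,\qquad \sigma_j(\mathbb R^k_0)=0\quad\text{if }j>k.\tag{3}$$

The next lemma is a version of the classical comparison of Milnor fibres and links ([Mi], [Dur]).

**Lemma 2.2. —** *Let $Z\subset\mathbb R^n$ be compact and definable, and let $f:Z\to[0,\infty)$ be continuous and definable.*

*(i) For small $\delta>0$, we have $\chi(\{f\le\delta\})=\chi(\{f=0\})$ and $\chi(\{f\ge\delta\})=\chi(\{f>0\})$.*

*(ii) If $0\in Z$ and $f(0)=0$, then for $0<\delta\ll\epsilon\ll1$,*
$$\chi\big(Z\cap B_\epsilon\cap\{f=\delta\}\big)=\chi\big(Z\cap S_\epsilon\cap\{f\ge\delta\}\big).$$

**Proof.** (i) By (H), $\{0<f\le\delta\}\cong\{f=\delta\}\times(0,\delta]$. Thus $\{f>0\}$ deformation retracts onto $\{f\ge\delta\}$. Moreover the alternating number of cells of this product is zero. That number is additive and equals $\chi$ on compact sets, which gives the first equality.

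(ii) Take $\epsilon$ so small that $Z'=Z\cap B_\epsilon$ and $Z'\cap\{f=0\}$ are contractible, and that the norm, restricted to $\{f>0\}$, is trivial over $(0,\epsilon]$. Additivity and (i) give
$$\chi(Z'\cap\{f=\delta\})=\chi(Z'\cap\{f\le\delta\})+\chi(Z'\cap\{f\ge\delta\})-\chi(Z')=\chi(Z'\cap\{f>0\}).$$
The last set deformation retracts onto $Z\cap S_\epsilon\cap\{f>0\}$. Now apply (i) on $Z\cap S_\epsilon$. □

**Definition 2.3.** The *cap functions* of a compact definable set $L\subset S^{n-1}$ are
$$F_j(L,t)=\mathbf E\,\chi\big(L\cap H_{j-1}\cap\{x_j\ge t\}\big)\qquad(1\le j\le n,\ t\in\mathbb R).$$

They have one-sided limits everywhere. Lemma 2.2(i), applied to $f=\max(-x_j,0)$ on $L\cap H_{j-1}$, shows that
$$F_j(L,0^-)=F_j(L,0).\tag{4}$$

**Proposition 2.4. —** *Let $L_\epsilon=\epsilon^{-1}(X\cap S_\epsilon)$. For $1\le j\le n$,*
$$\sigma_j(X_0)=\lim_{\epsilon\to0}F_j(L_\epsilon,0^+),\qquad \Lambda_j^{loc}(X_0)=\frac{c_{n,j}}{\alpha_j}\lim_{\epsilon\to0}\int_0^1F_j(L_\epsilon,t)\,t^{j-1}dt.$$

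**Proof.** For the first formula, apply Lemma 2.2(ii) to $Z=X\cap H_{j-1}\cap\{x_j\ge0\}$ and $f=x_j$, and take the mean.

For the second, fix a frame and $t\in(0,1)$, and apply the same lemma to
$$Z=X\cap H_{j-1}\cap\{x_j\ge t|x|\},\qquad f=x_j/t.$$
Since $f\ge|x|$ on $Z$, the two sets compared in the lemma are
$$X\cap B_\delta\cap H_{j-1}\cap\{x_j=\delta t\}\qquad\text{and}\qquad \epsilon\cdot\big(L_\epsilon\cap H_{j-1}\cap\{x_j\ge t\}\big).$$
Their Euler characteristics therefore have the same limit, as $\delta\to0$ and $\epsilon\to0$ respectively. Substitute this in (1). □

## 3. The linear relation between the two sequences

**Theorem 3.1** ([Co-Me], Theorem 3.1)**. —** *For every closed subanalytic germ $X_0\subset\mathbb R^n$ and $1\le i\le n$,*
$$\Lambda_i^{loc}(X_0)=\sum_{j=i}^n m_i^j\,\sigma_j(X_0),$$
*where $m_i^i=1$ and, for $j>i$,*
$$m_i^j=\binom ji\frac{\alpha_j}{\alpha_{j-i}\,\alpha_i}-\binom{j-1}i\frac{\alpha_{j-1}}{\alpha_{j-1-i}\,\alpha_i}.$$

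We determine the cap functions of a subset of the sphere in 3-a, and apply the result to the links $L_\epsilon$ in 3-b.

### 3-a. The spherical case

Let $L$ be a compact definable subset of the unit sphere of $\mathbb R^m$. For a unit vector $u$ and $\rho>0$, the ball $B(\rho u,r)$ cuts that sphere along the cap $\langle u,x\rangle\ge(1+\rho^2-r^2)/(2\rho)$. So (S), in polar coordinates, becomes
$$T_m\big[F_1(L,\cdot)\big](r)=\sum_{i=0}^m\Lambda_i(L)\,\alpha_{m-i}\,r^{m-i},\tag{5}$$
where $F_1$ and the $\Lambda_i$ are computed in $\mathbb R^m$, and
$$T_m[F](r)=m\alpha_m\int_0^\infty F\Big(\frac{1+\rho^2-r^2}{2\rho}\Big)\rho^{m-1}d\rho.$$

To invert $T_m$ we integrate against a Gaussian, as one does for the Wills functional of a convex body (see [Vi]).

**Lemma 3.2. —** *Let $F$ be bounded, measurable, and zero outside $[-1,1]$. If $T_m[F]=0$, then $F=0$ almost everywhere.*

**Proof.** Let $s>0$. Multiply $T_m[F](r)$ by $re^{-s^2r^2}$ and integrate over $r>0$. For fixed $\rho$, substitute $r^2=1+\rho^2-2\rho t$; the range of $t$ contains $(-1,1)$. Then replace $\rho$ by $\rho/s$. Up to a positive factor, we get
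$$0=\int_0^\infty\!\!\int_{-1}^1F(t)\,e^{2s\rho t-\rho^2}\rho^m\,dt\,d\rho=\sum_{p\ge0}\frac{(2s)^p}{p!}\int_0^\infty\rho^{m+p}e^{-\rho^2}d\rho\int_{-1}^1t^pF(t)\,dt,$$
with absolute convergence throughout. As $s$ is arbitrary, all moments of $F$ vanish. The Weierstrass approximation theorem concludes the proof. □

For $L\subset S^{n-1}$ and $1\le k\le n$, put
$$v_k(L)=F_k(L,0)-F_{k+1}(L,0),\qquad\text{with }F_{n+1}=0.$$

**Proposition 3.3. —** *Let $L\subset S^{n-1}$ be compact and definable. For $1\le j\le n$ and almost every $t\in\mathbb R$,*
$$F_j(L,t)=\sum_{k=1}^nv_k(L)\,F_j(S^{k-1},t).$$

**Proof.** Consider the formal combination $M=L-\sum_kv_k(L)S^{k-1}$, to which we extend intersections, $\chi$, $\Lambda_i$ and $F_j$ by linearity. We must show that $D_j=F_j(M,\cdot)$ vanishes almost everywhere.

The set $S^{k-1}\cap H_{j-1}\cap\{x_j\ge0\}$ is almost surely a closed hemisphere if $k\ge j$, and empty otherwise. By the choice of the $v_k$, it follows that
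$$D_j(0)=0\qquad(1\le j\le n).$$
Put $b_j=\mathbf E\,\chi(M\cap H_j)$. Additivity of $\chi$ and the symmetry $e_j\mapsto-e_j$ give
$$\mathbf E\,\chi\big(M\cap H_{j-1}\cap\{x_j=t\}\big)=D_j(t)+D_j(-t)-b_{j-1}.\tag{6}$$
At $t=0$ this says $b_j=-b_{j-1}$. Since $H_n=\{0\}$ misses the sphere, $b_n=0$, so all the $b_j$ vanish. As $D_j(t)=b_{j-1}$ for $t\le-1$, each $D_j$ is zero outside $[-1,1]$.

We now use descending induction on $j$. The line $H_{n-1}$ meets the sphere at $x_n=\pm1$. Hence $D_n$ is constant on $(-1,1)$, equal to $D_n(0)=0$.

Let $j<n$, and suppose that $D_l=0$ almost everywhere for all $l>j$. Given $H_{j-1}$, the vectors $e_j,\dots,e_n$ form a Haar-distributed frame of this space, whose dimension is $m=n-j+1\ge2$. Let
$$\lambda_i=\mathbf E\,\Lambda_i(M\cap H_{j-1}),$$
with the curvatures computed in $H_{j-1}$. Then $\lambda_0=b_{j-1}=0$. For $2\le i\le m$, formula (C) in $H_{j-1}$, together with (6) and the induction hypothesis, gives
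$$\lambda_i=c_{m,i}\int_0^1\big(D_{j+i-1}(t)+D_{j+i-1}(-t)\big)\,t^{i-1}dt=0.$$
Applying (5) in $H_{j-1}$ and taking the mean, we are left with a single term:
$$T_m[D_j](r)=\lambda_1\,\alpha_{m-1}\,r^{m-1}.$$

A great circle in the unit sphere of $\mathbb R^m$ also has a single nonzero curvature, its length $\Lambda_1=2\pi$. Let $\Phi$ be its first cap function in $\mathbb R^m$. It vanishes outside $[-1,1]$. It tends to $1$ as $t\to0$, because for almost every frame the cap meets the circle in an arc once $|t|$ is small. By (5) and Lemma 3.2,
$$D_j=\frac{\lambda_1}{2\pi}\,\Phi\quad\text{almost everywhere.}$$
Let $t\to0^-$. By (4), $\lambda_1/(2\pi)=D_j(0^-)=D_j(0)=0$. Thus $D_j=0$ almost everywhere. □

### 3-b. The case of a germ

**Proof of Theorem 3.1.** By (F), the limits
$$v_k(X_0)=\lim_{\epsilon\to0}v_k(L_\epsilon)$$
exist. Insert Proposition 3.3, for $L=L_\epsilon$, into Proposition 2.4. Equality almost everywhere suffices, since the limits at $0^+$ exist. As $S^{k-1}$ is the link of $\mathbb R^k$, Proposition 2.4 also identifies the resulting coefficients with the invariants (2) and (3) of $\mathbb R^k$. We obtain
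$$\sigma_j(X_0)=\sum_{k\ge j}v_k(X_0),\qquad\Lambda_i^{loc}(X_0)=\sum_{k\ge i}a_i^k\,v_k(X_0).\tag{7}$$
Hence $v_k=\sigma_k-\sigma_{k+1}$, with $\sigma_{n+1}=0$, and summation by parts gives
$$\Lambda_i^{loc}(X_0)=\sum_{j\ge i}\big(a_i^j-a_i^{j-1}\big)\sigma_j(X_0).$$
By (2), $a_i^j-a_i^{j-1}=m_i^j$. □

**Remark.** The differences $\sigma_k-\sigma_{k+1}$ are known invariants. For a convex polyhedral cone they are the conic intrinsic volumes ([Co-Me], Theorem A.4). In general, Dutertre identified them with the densities of the curvature measures of $X$ ([Dut2], Theorem 5.6), which he had expressed through links of linear sections in [Dut1].

## 4. Variation of the invariants along strata

Let $X$ be closed and subanalytic. A *stratification* of $X$ is a locally finite partition into subanalytic $C^2$ submanifolds satisfying the frontier condition. We write $T_x$ for the tangent space at $x$ to the stratum containing $x$.

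Let $Y\subset\overline S$ be strata. Consider distinct points $x\in S$ and $y\in Y$, and vectors $\xi\perp T_x$ and $w\in T_y$ of length at most $1$.

- The stratification is *Whitney* if $\langle\xi,w\rangle$ and $\langle\xi,x-y\rangle/|x-y|$ tend to $0$ whenever $x$ and $y$ tend to the same point of $Y$. These are conditions $(a)$ and $(b)$.
- It is *Verdier* if $|\langle\xi,w\rangle|\le C|x-y|$ near each point of $Y$. This is condition $(w)$.

All three conditions hold automatically for $S=Y$. A subanalytic Verdier stratification is Whitney [Ve].

We use Thom's first isotopy lemma ([Go-MacPh], I.1.5) in the following form. If a projection from a Whitney stratified set to an open interval is proper and is a submersion on each stratum, then its fibres are homeomorphic.

Fix a Whitney stratification of $X$, a stratum $Y$ and a point $y_0\in Y$. We work in a small ball about $y_0$ which meets only strata whose closures contain $Y$. In this ball all the data are definable. Parametrize $Y$ near $y_0$ by the inverse $\psi$ of the orthogonal projection of $y-y_0$ to $T_{y_0}$. Let $U\subset T_{y_0}$ be a small closed ball centred at $0$, and put $K=\psi(3U)$. For small $r>0$, set
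$$\eta_a(r)=\sup|\langle\xi,w\rangle|,\qquad\eta_b(r)=\sup\frac{|\langle\xi,x-y\rangle|}{r}.$$
The suprema run over $y\in K$, $x\in X$ with $|x-y|=r$, and $\xi,w$ as above; an empty supremum is $0$.

By the Whitney conditions and the compactness of $K$, both functions tend to $0$ with $r$. They are definable, so they have Puiseux expansions. Hence there are $\theta\in(0,1]$ and $C,r_0>0$ such that
$$\eta_a(r),\ \eta_b(r)\le Cr^\theta\le\tfrac12\qquad(0<r<r_0).\tag{8}$$
In the Verdier case we may also assume $\eta_a(r)\le Cr$.

We compare the links $L_{y,r}=r^{-1}(X-y)\cap S^{n-1}$ along two kinds of paths $\gamma(s)=(y(s),r(s))$, each defined on an open interval $I$. For $z,z'\in U$ and $0<\epsilon<r_0/2$, they are:

- the *vertical* path $\gamma(s)=(\psi(z),s)$, with $I=(0,2\epsilon)$;
- the *horizontal* path $\gamma(s)=\big(\psi(z+s(z'-z)),\epsilon\big)$, with $I=(-1,2)$.

These paths form a definable family, and $y(s)$ stays in $K$. Put
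$$\ell(\gamma)=\int_I\frac{\eta_a(r)\,|\dot y|+\eta_b(r)\,|\dot r|}{r}\,ds.$$
Below, $C$ denotes constants that do not depend on the path.

**Proposition 4.1. —** *For each of these paths, all $s_0,s_1\in I$ and all $k$,*
$$\big|v_k(L_{\gamma(s_0)})-v_k(L_{\gamma(s_1)})\big|\le C\,\ell(\gamma).$$

**Proof.** Fix a unit vector $u$, and write $\omega=(x-y(s))/r(s)$ for $(x,s)\in X\times I$. When $|\omega|=1$, the projection of $\omega$ on $T_x$ has length at least $1/2$, by (8). Call $t\in(0,1)$ *critical* if, for some $(x,s)$,
$$|\omega|=1,\qquad\langle u,\omega\rangle=t,\qquad u=\mu\omega+\xi\quad\text{with }\mu\in\mathbb R,\ \xi\perp T_x.\tag{9}$$
Projecting on $T_x$ shows that $|\mu|\le2$, so $|\xi|\le3$.

Suppose first that $t$ is not critical, and consider
$$W=\{(x,s)\in X\times I:\ |\omega|=1,\ \langle u,\omega\rangle\ge t\}.$$
For fixed $s$, the gradients of $|\omega|^2$ and $\langle u,\omega\rangle$ on a stratum are nonzero multiples of the projections of $\omega$ and $u$ on $T_x$. The first does not vanish on $W$, and the two are independent at the points of $W$ where $\langle u,\omega\rangle=t$. So $W$ is cut out of $X\times I$ transversally and inherits a Whitney stratification, on whose strata the proper map $W\to I$ is a submersion. By the isotopy lemma, $\chi(L_{\gamma(s)}\cap\{\langle u,\cdot\rangle\ge t\})$ does not depend on $s$.

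Next we bound the measure of the set of critical $t$. Choose a solution $(x(t),s(t))$ of (9), definably in $t$, $u$ and $\gamma$. By cell decomposition, the critical set is a union of at most $N$ points and open intervals, with $N$ independent of $u$ and $\gamma$, such that on each interval $x$ and $s$ are $C^1$, $x$ stays in one stratum, and $s$ is monotone or constant.

On such an interval, differentiate with respect to $t$. We have $\omega'=(x'-y'-r'\omega)/r$, $\langle\omega,\omega'\rangle=0$ and $\langle\xi,x'\rangle=0$. Therefore
$$1=\langle u,\omega'\rangle=\langle\xi,\omega'\rangle=-\frac{\langle\xi,y'\rangle+r'\langle\xi,\omega\rangle}{r}\le3\,\frac{\eta_a(r)|y'|+\eta_b(r)|r'|}{r}.\tag{10}$$
Since $s$ is monotone, integration shows that the interval has length at most $3\ell(\gamma)$. The critical set thus has measure at most $3N\ell(\gamma)$.

By (F), the Euler characteristics of all the caps of all these links are uniformly bounded. Averaging over $u$, we get
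$$\int_0^1\big|F_1(L_{\gamma(s_0)},t)-F_1(L_{\gamma(s_1)},t)\big|\,dt\le C\,\ell(\gamma).$$

By Proposition 3.3 and the equivalence of norms in finite dimension, it remains to check that the functions $F_1(S^{k-1},\cdot)$ are linearly independent in $L^1(0,1)$. On $(0,1)$ we have $F_1(S^{k-1},t)=1-p_k(t)$, where $p_k(t)$ is the probability that the projection of a random unit vector on $\mathbb R^k$ is shorter than $t$. Now $p_n=0$, while for $k<n$ the ratio $p_k(t)/t^k$ has a finite positive limit as $t\to0$. This proves the independence. □

**Remark.** The equalities in (10) express that $\xi$ is conormal to the stratum. The same identity appears in the proof of Lemma 4.11 of [Co-Me], where it is specialized to the normal cone. Here it is integrated at positive radius.

**Theorem 4.2. —** *Let $Y$ be a stratum of a Whitney stratification of a closed subanalytic set $X\subset\mathbb R^n$. The functions $y\mapsto\sigma_j(X_y)$ and $y\mapsto\Lambda_i^{loc}(X_y)$ are locally Hölder on $Y$, and in particular continuous. If the stratification is Verdier, they are locally Lipschitz on $Y$.*

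**Proof.** By (7), it suffices to treat $v_k(X_y)=\lim_{r\to0}v_k(L_{y,r})$. Let $y=\psi(z)$ and $y'=\psi(z')$, with $z,z'\in U$, so that $|z-z'|\le|y-y'|$. Let $0<\epsilon<r_0/2$.

By (8), the vertical paths at $y$ and $y'$ have $\ell\le C\epsilon^\theta$. The horizontal path between them at radius $\epsilon$ has $\ell\le C\eta_a(\epsilon)|y-y'|/\epsilon$. Three applications of Proposition 4.1 give
$$|v_k(X_y)-v_k(X_{y'})|\le C\Big(\epsilon^\theta+\frac{\eta_a(\epsilon)}{\epsilon}\,|y-y'|\Big).$$
For distinct nearby points, the choice $\epsilon=|y-y'|$ bounds the right side by $C|y-y'|^\theta$. In the Verdier case $\eta_a(\epsilon)/\epsilon$ is bounded, and letting $\epsilon\to0$ gives the bound $C|y-y'|$. □

**Remark.** Theorem 4.2 contains the continuity theorem of [Co-Me]. It also gives the conclusion of their Theorem 4.9 without the hypothesis on discriminants, since a $(b^*)$-regular stratification is Whitney. Continuity on Whitney strata and the Lipschitz bound on Verdier strata were first proved in [Ng-Va]. The Hölder bound is a by-product of the present proof.
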